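\documentclass[prc,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\as}{\alpha_S}
\newcommand{\nb}{\bar n}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cC}{{\cal C}}

\begin{document}
\title{Inelastic probability and the low multiplicity tail of the Glasma\\ at fixed impact parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicity distributions in the Color Glass Condensate are often built from a negative binomial distribution at each impact parameter, with a fitted width and a model for the inelastic probability. The negative binomial form follows from a subclass of Glasma graphs. In this paper we keep all Glasma graphs, for hadrons of finite size. We first prove sharp bounds on the distribution for arbitrary Gaussian sources. For three colors they give $k\geq 8/7$ for the width parameter, and they fix the inelastic probability within a factor $1.3$ from the mean multiplicity $\nb$ alone. We then determine the low multiplicity tail in the McLerran--Venugopalan model. At weak coupling, the probability to produce no gluon in a rapidity window $\Delta y$ is $e^{-\Omega_0}$, with $\Omega_0\propto\sqrt{\Delta y/\as}\int\sqrt{T_1T_2}$ and $T_{1,2}$ the thickness functions. The coefficient is independent of the infrared regulator, and we bound it explicitly. The tail falls as $\exp(-{\rm const}\,\nb/n)$, whereas the negative binomial gives a power of $n/\nb$. The growth of $\Omega_0$ as $\as^{-1/2}$ persists, up to logarithms, when one hadron is treated to all orders in its density.
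\end{abstract}

\maketitle

\section{Introduction}

In the Color Glass Condensate (CGC), a hadron at high energy is a random distribution of color charge whose strength is set by the saturation scale $Q_S$~\cite{MV}. A collision of two hadrons produces a classical field~\cite{KMW}, the Glasma, which contains of order $1/\as$ gluons. The leading multiplicity fluctuations come from the fluctuations of the charges~\cite{GLV}. Gelis, Lappi and McLerran~\cite{GLM} evaluated them for Gaussian charges by keeping the ``rainbow'' graphs and cutting off their infrared divergences at $Q_S$. They found a negative binomial distribution (NBD), with generating function
\begin{equation}
F^{\rm NB}(z)=\Big[1+(1-z)\frac{\nb}{k}\Big]^{-k},\qquad
k=\zeta\,\frac{(N_c^2-1)Q_S^2S_\perp}{2\pi}\,,
\label{eq:NB}
\end{equation}
where $S_\perp$ is the overlap area and $\zeta$ is undetermined.

Tribedy and Venugopalan~\cite{TV} used eq.~\ref{eq:NB} at each impact parameter $b$, with profiles constrained by HERA data, and obtained a good description of p+p multiplicity distributions. They fitted $\zeta$ and weighted impact parameters by $\nb(b)$. They pointed out that the proper weight is the inelastic probability $P_{\rm inel.}=P_1+P_2+\cdots$, and asked for a better estimate of it.

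Later work has mostly supported the NBD. Numerical solutions of the Yang--Mills equations in the IP-Glasma model are well fitted by it, with the inelastic probability taken from the Glauber model~\cite{STV}. It is also the basis of a recent squeezed state description of the Glasma~\cite{SRV}. The closest analytical work to ours is that of Kovner and Skokov~\cite{KS}. They integrated over a dilute projectile exactly and obtained a determinant that depends on the target field. They then replaced the operator in the determinant by its target average, and computed a first correction. With momentum cutoffs, their result is close to a gamma distribution.

We perform the averages over both hadrons without selecting graphs. Our results go beyond refs.~\cite{GLM,TV,KS} as follows:
a) we bound all factorial moments and $P_{\rm inel.}(b)$ sharply, at every $b$ and with no parameter other than $\nb(b)$ (eqs.~\ref{eq:convex} and \ref{eq:Pinel});
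b) we find the asymptotic form of the generating function and of the whole low multiplicity tail (eqs.~\ref{eq:main} and \ref{eq:tail}), which differ from the NBD in their dependence on $n$, on $\as$ and on the geometry;
c) we show that the failure of the NBD at low multiplicity survives gluon saturation in the target (eq.~\ref{eq:sat}).
To our knowledge these results are new. Two of our tools adapt known ideas. The removal of negligible terms by a correlation inequality is modeled on Li's treatment of Gaussian small ball probabilities~\cite{Li}. The use of a truncated perturbation series as a bound is in the spirit of skeleton inequalities~\cite{BFS}.

\section{Gluon production from Gaussian color sources}
\label{sec:model}

In this section we specify the two approximations in which the classical multiplicity $N$ is known in closed form. The assumptions common to both are as follows:
\begin{itemize}
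\item For fixed sources the emission is Poissonian with mean $N$, as in ref.~\cite{GLM}. Thus
\begin{equation}
F(z)=\sum_n z^nP_n=\av{e^{-(1-z)N}},\qquad \nb=\av{N}.
\label{eq:F}
\end{equation}
Gluons are counted in a window $\Delta y$ in which rapidity evolution is neglected. We call an event inelastic if it has at least one such gluon, so that $P_{\rm inel.}=1-P_0$.
\item The charges follow the McLerran--Venugopalan (MV) model, $g\rho_j^a(x)=\sigma_j(x)\xi_j^a(x)$ for $j=1,2$. Here $x$ is a transverse vector and the $\xi_j$ are independent unit white noises. The square of $\sigma_j=g^2\mu_j$ is proportional to the thickness function $T_j$. The impact parameter is the relative displacement of the two profiles.
\item The profiles are non-negative and Lipschitz, decay at least exponentially, and overlap. Coulomb fields are screened by a mass $m>0$. We write $G=(-\nabla^2+m^2)^{-1}$ and $\Phi_j=G(\sigma_j\xi_j)$.
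\end{itemize}
Color vectors have $d=N_c^2-1$ real components, and $[X,Y]^a=f^{abc}X^bY^c$.

\subsection{The dilute-dilute case}

To lowest order in each source~\cite{KMW},
\begin{equation}
N=\frac{\Delta y}{4\pi^2\as}\int\frac{\ud^2p}{(2\pi)^2}\,\frac{|J(p)|^2+|K(p)|^2}{p^2+m^2}\,,\qquad
J=[\partial_i\Phi_1,\partial_i\Phi_2]\,,\quad K=\epsilon_{ij}[\partial_i\Phi_1,\partial_j\Phi_2]\,.
\label{eq:N}
\end{equation}
The replacement $p^2\to p^2+m^2$ is the one made in ref.~\cite{TV}. The mean of eq.~\ref{eq:N} is the $k_\perp$ factorized multiplicity, and the Wick contractions of $\av{N^q}$ are the complete set of $q$-gluon Glasma graphs.

\subsection{The dilute-dense case}

To all orders in the second source, the first expression in eq.~\ref{eq:N} holds with~\cite{DM,MS}
\begin{equation}
J=(\partial_iU)\,\partial_i\Phi_1\,,\qquad K=\epsilon_{ij}(\partial_iU)\,\partial_j\Phi_1\,.
\label{eq:JKU}
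\end{equation}
The adjoint Wilson line $U(x)$ is a real orthogonal matrix. In the MV model it is the value at $s=1$ of the solution of the Stratonovich equation $\mathrm{d}U=U\circ\ad\mathrm{d}\Phi_2$, with $U=1$ at $s=0$. Here $s$ is the longitudinal coordinate, and the source of $\mathrm{d}\Phi_2$ is white in both $s$ and $x$. The dipole correlator is
\begin{equation}
\av{U^T(x)U(x')}=\exp\Big[-\frac{N_c}{2d}\av{|\Phi_2(x)-\Phi_2(x')|^2}\Big]\,{\bf 1}\,.
\label{eq:dipole}
\end{equation}
We consider the dilute-dilute case until section~\ref{sec:sat}.

\section{Inelastic probability in p+p collisions}

The results of this section hold more widely than in the MV model. The sources may be any independent centered Gaussian fields with covariances proportional to $\delta^{ab}$, such as nonlocal correlators fitted to HERA data. Any acceptance cut may be inserted in eq.~\ref{eq:N}, provided $0<\nb<\infty$.

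\subsection{A bound on the sum of all Glasma graphs}

Let $X$ and $Y$ be independent standard Gaussian color vectors, and define $W=|[X,Y]|^2/(N_cd)$, which has unit mean. We shall show that for every convex function $\varphi$ on $[0,\infty)$,
\begin{equation}
\varphi(\nb)\leq\av{\varphi(N)}\leq\av{\varphi(\nb W)}\,.
\label{eq:convex}
\end{equation}

The first inequality is Jensen's. For the second, expand the two sources in transverse modes, with independent standard Gaussian color vectors $X_i$ and $Y_l$ as coefficients. Expand the outgoing field in real modes labeled by $\alpha$. Then
\begin{equation}
N=\sum_\alpha N_\alpha\,,\qquad N_\alpha=\Big|\sum_{il}c^\alpha_{il}[X_i,Y_l]\Big|^2 ,
\end{equation}
with real coefficients. For one value of $\alpha$, the singular value decomposition of $c^\alpha$ shows that $N_\alpha$ has the distribution of $|\sum_is_i[X_i,Y_i]|^2$. For fixed $X_i$, the vector $\sum_is_i[X_i,Y_i]$ is Gaussian with covariance $A=\sum_is_i^2(\ad X_i)^T\ad X_i$. Its squared length therefore has the distribution of
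\begin{equation}
Y^TAY=\sum_is_i^2\,|[X_i,Y]|^2\,,
\end{equation}
which contains a single vector $Y$. So $N_\alpha/\av{N_\alpha}$ is distributed as a convex combination of copies of $W$. Convexity gives $\av{\varphi(\nb N_\alpha/\av{N_\alpha})}\leq\av{\varphi(\nb W)}$. Finally, $N$ is a convex combination of the variables $\nb N_\alpha/\av{N_\alpha}$, and eq.~\ref{eq:convex} follows. No independence between different $\alpha$ is needed.

Neither bound can be improved in this class of sources. The upper one is an equality when each source has one transverse mode. The lower one is approached for many well separated, independent collision regions.

\subsection{Results for three colors}

For $N_c=3$, the nonzero eigenvalues of $(\ad X)^T\ad X$ are $2v\cos^2(\theta+2\pi j/3)$ with $j=0,1,2$, each occurring twice. Here $v=|X|^2/2$, and $\theta$ is the angle in the Cartan plane. By Weyl's integration formula, their joint density is proportional to $v^3e^{-v}\cos^23\theta$. The Gaussian integral over $Y$ gives
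\begin{equation}
\av{e^{-\nb W}}=\av{\Big[\Big(1+\frac{\nb v}{8}\Big)^2+\frac1{16}\Big(\frac{\nb v}{6}\Big)^3\cos^23\theta\Big]^{-1}} .
\label{eq:LW}
\end{equation}
Expanding to second order in $\nb$ gives $\av{W^2}=15/8$. The factorial moments of the multiplicity are $\av{N^q}$, and by eq.~\ref{eq:convex} they are at most $\nb^q\av{W^q}$. In particular, if $k$ is defined by writing the variance as $\nb+\nb^2/k$, then
\begin{equation}
k(b)\geq 8/7\,.
\end{equation}
The flux tube expression in eq.~\ref{eq:NB} tends to zero in peripheral collisions, where it violates this bound.

Taking $\varphi(N)=e^{-N}$ gives our result for the inelastic probability,
\begin{equation}
\frac{\nb(b)}{1+\nb(b)}\;\leq\;1-\av{e^{-\nb(b)W}}\;\leq\;P_{\rm inel.}(b)\;\leq\;1-e^{-\nb(b)}\,.
\label{eq:Pinel}
\end{equation}
Only the leftmost inequality remains to be shown. Put $u=\nb/8$ and $h=1/(1+uv)$, so that eq.~\ref{eq:LW} is at most $\av{h^2}$. Integration by parts gives $\av{v\phi}=\av{4\phi+v\phi'}$ for a function $\phi(v)$. The choices $\phi=h$ and $\phi=h^2$ yield
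\begin{equation}
1=(1+3u)\av{h}+u\av{h^2}\,,\qquad \av{vh^2}\geq\frac{4\av{h^2}}{1+2u}\,.
\end{equation}
Since $h=h^2+uvh^2$, the second relation implies $(1+3u)\av{h}\geq(1+7u)\av{h^2}$. The first then gives $\av{h^2}\leq1/(1+\nb)$, as required.

The outer members of eq.~\ref{eq:Pinel} are the Bose--Einstein and Poisson values. Their ratio is largest when $e^{\nb}=1+\nb+\nb^2$, where it is just below $1.3$. The cross-section $\int\ud^2b\,P_{\rm inel.}$ is therefore fixed to the same accuracy by the single inclusive multiplicity. The weight $\nb(b)$ of ref.~\cite{TV} is correct where $\nb\ll1$. Elsewhere it exceeds $P_{\rm inel.}$ by a factor between $\nb$ and $1+\nb$.

\section{Multiplicity distribution}

When $\nb$ is large, eq.~\ref{eq:Pinel} allows $P_0$ to be anywhere between a power and an exponential of $\nb$. We now determine it in the MV model. For real $z<1$, the generating function depends on $z$, $\Delta y$ and $\as$ only through
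\begin{equation}
\lambda=\sqrt{\frac{(1-z)\,\Delta y}{2\pi^2\as}}\,.
\end{equation}
Our main result is that as $\lambda\to\infty$, with the profiles, $b$ and $m$ fixed,
\begin{equation}
-\ln F(z)=\cC\,\lambda\int\ud^2x\;\sigma_1(x)\,\sigma_2(x)+O(\lambda^{0.95})\,.
\label{eq:main}
\end{equation}
The number $\cC$ depends only on $N_c$, and for all $N_c\geq2$
\begin{equation}
0.0109\leq\frac{\cC}{(N_c^2-1)\sqrt{N_c}}\leq0.0973\,.
\label{eq:Cbounds}
\end{equation}
The form of eq.~\ref{eq:main} can be anticipated. The gluon occupation number exceeds unity up to $p^2\sim\lambda\sigma_1\sigma_2$. To avoid emission, the charges must be unusually small in all modes up to this momentum, and there are of order $\lambda\int\sigma_1\sigma_2$ such modes. The derivation below does not rely on this estimate.

\subsection{Inequalities for the generating function}

Introduce a third white noise $\xi_3$ with $2d$ components, and let $(\chi_1,\chi_2)=G^{1/2}\xi_3$. Then
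\begin{equation}
F(z)=\av{e^{i\lambda T}},\qquad T=\int\ud^2x\,(\chi_1^aJ^a+\chi_2^aK^a)\,.
\label{eq:T}
\end{equation}
This expression is linear in each of the three noises. We therefore consider a general real tensor of finite norm, $T=\sum T_{ijl}\,\xi_1^i\xi_2^j\xi_3^l$ with $\|T\|^2=\sum T_{ijl}^2$, and set $\Omega[T]=-\ln\av{e^{iT}}$. Write $T=\xi_3^TM\xi_1$ with $M=\sum_j\xi_2^jM_j$. Integrating over $\xi_3$ and then over $\xi_1$ gives
\begin{equation}
e^{-\Omega[T]}=\av{e^{-|M\xi_1|^2/2}}=\av{\det(1+M^TM)^{-1/2}}\,.
\label{eq:det}
\end{equation}
The three noises can be permuted in this formula. Let $\Sigma_j$ be the matrix obtained by contracting two copies of $T$ on all but the $j$-th index. Thus $\Sigma_1=\av{M^TM}$, $\Sigma_3=\av{MM^T}$ and $\tr\Sigma_j=\|T\|^2$. We need four properties of $\Omega$. Since it is continuous in $T$, it suffices to prove them in finite dimension.

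\medskip\noindent
(i) \emph{$\Omega$ is additive over independent blocks. It does not increase when an operator of norm at most one acts on an index. For $t\geq1$, $\Omega[\sqrt t\,T]\leq t\,\Omega[T]$.}

These statements follow from eq.~\ref{eq:det}, the last by Jensen's inequality.

\medskip\noindent
(ii) \emph{Let $R$ be another tensor, $\Pi$ an orthogonal projection of rank $r$ on any one index, and $0<\epsilon\leq1$. Then}
\begin{equation}
\Omega[T+R]\leq(1+\epsilon)\,\Omega[T]+\frac r2\ln\Big(1+\frac{2\|R\|^2}{\epsilon}\Big)+\frac{\|(1-\Pi)R\|^2}{\epsilon}\,.
\label{eq:pert}
\end{equation}
Let $\Pi$ act on the first index, and let $M'$ be the matrix of $R$. We have $(M+M')^T(M+M')\leq A+A'$, where $A=(1+\epsilon)M^TM$ and $A'=(2/\epsilon)M'^TM'$. For positive matrices, $\det(1+A+A')\leq\det(1+A)\det(1+A')$. With $S=\av{A'}$, concavity of $\ln\det$ gives
\begin{equation}
\ln\det(1+A')\leq\ln\det(1+S)+q-\av q\,,\qquad q=\tr[(1+S)^{-1}A']\,.
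\end{equation}
Here $q$ is a non-negative quadratic form in $\xi_2$. Hence
\begin{equation}
e^{-\Omega[T+R]}\geq\det(1+S)^{-1/2}\av{e^{-\xi_1^TA\xi_1/2}\,e^{-(q-\av q)/2}}\,.
\end{equation}
For fixed $\xi_1$, the first exponential turns the weight of $\xi_2$ into a centered Gaussian of covariance at most one. The mean of $q$ in that weight is at most $\av q$, so by Jensen's inequality the second exponential can be dropped. We use (i) for the remaining average. Fischer's inequality for block determinants gives
\begin{equation}
\ln\det(1+S)\leq r\ln(1+\tr S)+\tr[(1-\Pi)S]\,,
\label{eq:Fischer}
\end{equation}
and eq.~\ref{eq:pert} follows.

\medskip\noindent
(iii) \emph{A lower bound is}
\begin{equation}
\Omega[T]\geq\tfrac12\|T\|^2-\tfrac14\big(\tr\Sigma_1^2+\tr\Sigma_2^2+2\tr\Sigma_3^2\big)\,.
\label{eq:lower}
\end{equation}
Write $|M\xi_1|^2=\xi_1^TA\xi_1=\xi_2^TB\xi_2$, where now $A=M^TM$. Let $\av{\cdots}_t$ be the normalized average with the extra weight $e^{-t|M\xi_1|^2/2}$. Then
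\begin{equation}
2\frac{\mathrm d}{\mathrm dt}\Omega[\sqrt t\,T]=\av{\tr A(1+tA)^{-1}}_t\geq\av{\tr A}_t-t\av{\tr A^2}_t\,.
\label{eq:deriv}
\end{equation}
For fixed $\xi_1$, the covariance of $\xi_2$ is $(1+tB)^{-1}\leq1$, and likewise with the roles exchanged. A convex function of either noise therefore has a smaller mean at $t>0$ than at $t=0$. Using $\tr A=\xi_2^T\Sigma_2\xi_2$ and $\av B=\Sigma_2$, we find
\begin{align}
\av{\tr A}_t&\geq\tr\Sigma_2-t\av{\tr\Sigma_2B}_t\geq\|T\|^2-t\tr\Sigma_2^2\,,\nonumber\\
\av{\tr A^2}_t&\leq\av{\tr A^2}=\tr\Sigma_1^2+\tr\Sigma_3^2+\sum_{jl}\tr\big[(M_j^TM_l)^2\big]\,.
\end{align}
The last sum is at most $\tr\Sigma_3^2$, because $\tr (Z^2)\leq\tr Z^TZ$ for real $Z$. Integrating eq.~\ref{eq:deriv} from $0$ to $1$ gives eq.~\ref{eq:lower}.

\medskip\noindent
(iv) \emph{For operators $0<D_j\leq1$ acting on the three indices,}
\begin{equation}
\Omega[T]\leq\tfrac12\sum_{j=1,2}\tr(D_j-1-\ln D_j)-\tfrac12\tr\ln D_3+\tfrac12\big\|(D_1\otimes D_2\otimes D_3)^{1/2}T\big\|^2\,.
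\label{eq:upper}
\end{equation}
Indeed, $\det D_3\det(1+MM^T)\leq\det(1+D_3^{1/2}MM^TD_3^{1/2})$. So $M$ can be replaced by $D_3^{1/2}M$ at the cost of the second term. We then apply the Gibbs--Bogoliubov inequality to the first average in eq.~\ref{eq:det}, with trial covariances $D_1$ and $D_2$.

\subsection{Decomposition into independent regions}

The fields in eq.~\ref{eq:T} have long range, so different parts of the overlap region are correlated. We now show that these correlations do not contribute at order $\lambda$. Below, $X\lesssim Y$ means $X\leq C(\ln\lambda)^CY$ for large $\lambda$, and $C$ denotes constants independent of $\lambda$.

The tensor in eq.~\ref{eq:T} is the integral over $x$ of a fixed trilinear combination of the three fields
\begin{equation}
w_j(x)=\int\ud^2y\;k_j(x,y)\,\xi_j(y)\,,\qquad k_j(x,y)=\kappa_j(x-y)\,\sigma_j(y)\,.
\end{equation}
Here $\sigma_3=1$, $\kappa_1=\kappa_2=\nabla G$, and $\kappa_3=G^{1/2}=e^{-m|x|}/(2\pi|x|)$. The massless kernels $\kappa^0_{1,2}=-x/(2\pi|x|^2)$ and $\kappa_3^0=1/(2\pi|x|)$ are homogeneous of degree $-1$. For $n\leq2$,
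\begin{equation}
|\partial^n\kappa_j|\leq C|x|^{-1-n}\,,\qquad |\partial^n(\kappa_j-\kappa_j^0)|\leq C|x|^{-n}\quad(|x|\leq1/2)\,.
\label{eq:kernel}
\end{equation}
We treat three problems at once. In each of them, $x$ and $y$ run over a square of side $L$.
\begin{itemize}
\item The physical problem, with $L$ a large multiple of $\ln\lambda$. The profiles and kernels decay exponentially, so restricting all integrations to this square changes $T$ by a tensor of norm less than $\lambda^{-5}$. Eq.~\ref{eq:pert} with $r=0$ and $\epsilon=1/\lambda$ shows that this is negligible.
\item The unit square, with $\sigma_j=1$ and $\kappa_j=\kappa_j^0$. We denote $\Omega[\lambda T]$ in this case by $f(\lambda)$.
\item The unit torus, with $\sigma_j=1$ and the periodic massless kernels without their zero mode. These differ from $\kappa_j^0$ by smooth functions near the origin, so eq.~\ref{eq:kernel} holds with the periodic distance.
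\end{itemize}

Divide the square into boxes $Q$ of side $\ell$ and center $x_Q$. Define $\tilde T$ by replacing each $k_j$ with
\begin{equation}
\tilde k_j(x,y)=\sum_Q1_Q(x)\,1_Q(y)\,\kappa_j^0(x-y)\,\sigma_j(x_Q)\,.
\end{equation}
The boxes are now independent. A white noise convolved with a kernel of degree $-1$ is scale invariant, so the size of a box enters only through $\ud^2x$. Therefore
\begin{equation}
\Omega[\lambda\tilde T]=\sum_Qf\big(\lambda\ell^2\sigma_1(x_Q)\sigma_2(x_Q)\big)\,.
\label{eq:boxes}
\end{equation}

We replace the kernels one at a time. In each step the change is a tensor $R_h$, with $h=k_j-\tilde k_j$ in one slot and kernels bounded by $C/|x-y|$ in the other two. The covariances of those two fields are at most $C\ln(3L/|x-x'|)$. For any kernel with $|h|\leq C/|x-y|$, it follows that
\begin{equation}
\|R_h\|^2\leq C\int\ud^2y\ud^2x\ud^2x'\,|h(x,y)|\,|h(x',y)|\ln^2\frac{3L}{|x-x'|}
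\;\lesssim\;\int\ud^2y\,\Big(\int\ud^2x\,|h(x,y)|\Big)^2+\lambda^{-5}\,.
\label{eq:norm}
\end{equation}
The last step is obtained by splitting the integral at $|x-x'|=\lambda^{-5}$. In particular $\|R_h\|^2\lesssim1$.

To choose $\Pi$, divide the boxes into cells of side $\delta$. Let $\Pi$ project on functions which, in each cell, are an affine function of $y$ plus $\sigma_j(y)$ times an affine function. Its rank is $r\lesssim\delta^{-2}$. For $y$ in a cell of center $y_c$, define $h'(x,y)$ as follows. If $|x-y_c|\leq2\delta$, put $h'=0$. Otherwise, replace $\kappa_j$ and $\kappa_j^0$ in $h$ by their first order Taylor polynomials in $y$ about $y_c$. Then $\Pi R_{h'}=R_{h'}$, so $\|(1-\Pi)R_h\|\leq\|R_{h-h'}\|$.

Let $\omega(u)=\min(1/u,\delta^2/u^3)$. When $x$ and $y$ are in different boxes, eq.~\ref{eq:kernel} gives $|h-h'|\leq C\omega(|x-y|)$. When they are in the same box,
\begin{equation}
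h=\kappa_j^0(x-y)\,[\sigma_j(y)-\sigma_j(x_Q)]+(\kappa_j-\kappa_j^0)(x-y)\,\sigma_j(y)\,,
\end{equation}
and so $|h-h'|\leq C\ell\,\omega(|x-y|)$. If $y$ is at distance $u$ from the boundary of its box, we obtain $\int\ud^2x\,|h-h'|\leq C\ell\delta+C\delta\min(1,\delta/u)$. By eq.~\ref{eq:norm},
\begin{equation}
\|(1-\Pi)R_h\|^2\lesssim\ell^2\delta^2+\delta^3/\ell+\lambda^{-5}\,.
\label{eq:remainder}
\end{equation}
For the unit square, $h$ vanishes within a box, and the first term is absent.

We now take $\epsilon=\lambda^{-1/10}$, $\delta\simeq\lambda^{-9/20}$ and $\ell\simeq\lambda^{-3/20}$, rounded so that the divisions fit. For the unit square we take instead $\ell=1/2$ or $1/3$. Both error terms in eq.~\ref{eq:pert}, applied to $\lambda T$ and $\lambda R_h$, are then $\lesssim\lambda^{9/10}$. The three steps give
\begin{equation}
\Omega[\lambda T]\leq(1+\epsilon)^3\,\Omega[\lambda\tilde T]+C(\ln\lambda)^C\lambda^{9/10}\,,
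\label{eq:local}
\end{equation}
and the same inequality with $T$ and $\tilde T$ exchanged.

\subsection{The square root law}

For the unit square, eqs.~\ref{eq:boxes} and \ref{eq:local} compare $f(\lambda)$ with $4f(\lambda/4)$ and with $9f(\lambda/9)$. Put $\gamma(\lambda)=f(\lambda)/\lambda$. Along a sequence $4^n\lambda$, the values of $\epsilon$ and of the error divided by $\lambda$ are summable. Hence $\gamma$ is bounded at large $\lambda$, and
\begin{equation}
|\gamma(4\lambda)-\gamma(\lambda)|+|\gamma(9\lambda)-\gamma(\lambda)|\lesssim\lambda^{-1/10}\,.
\end{equation}
The limit $\gamma_\infty(\lambda)=\lim_n\gamma(4^n\lambda)$ therefore exists, with $|\gamma-\gamma_\infty|\lesssim\lambda^{-1/10}$. It is unchanged when $\lambda$ is multiplied by $4$ or by $9$. Since $\ln4/\ln9$ is irrational, these factors generate a dense subgroup of the positive numbers. By (i), $\lambda\gamma_\infty(\lambda)$ is non-decreasing. So $\gamma_\infty$ is a constant, which we call $\cC$. It is defined on the unit square and depends only on $N_c$.

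Since $f=O(\lambda^2)$ at small $\lambda$, we have $|f(\lambda)-\cC\lambda|\leq C\lambda^{0.91}$ for all $\lambda\geq0$. Insert this in eq.~\ref{eq:boxes} for the physical problem. The errors add up to $CL^2\ell^{-2}(\lambda\ell^2)^{0.91}\lesssim\lambda^{0.94}$. Replacing the Riemann sum by an integral costs $\lesssim\lambda\ell$. Together with eq.~\ref{eq:local}, this proves eq.~\ref{eq:main}. The same argument shows that $\Omega[\lambda T]/\lambda\to\cC$ on the unit torus.

\subsection{Bounds on the coefficient}

We work on the torus. Let $D$ multiply the mode of momentum $p$ by $p^2/(p^2+\Lambda^2)$, with $\Lambda^2\propto\lambda$. As $\lambda\to\infty$, momentum sums become integrals. Let $T_D$ be $\lambda T$ with $D^{1/2}$ acting on all three indices. The identity $(p\cdot q)^2+(p\times q)^2=p^2q^2$ combines the contributions of $J$ and $K$. Each color then has
\begin{equation}
\Sigma_1(p)=\Sigma_2(p)=\frac{\lambda^2N_c}{p^2+\Lambda^2}\int\frac{\ud^2q}{(2\pi)^2}\frac{1}{(q^2+\Lambda^2)((p+q)^2+\Lambda^2)}
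\leq\frac{\lambda^2N_c}{u\,(p^2+\Lambda^2)}\,,
\end{equation}
where $u=4\pi\Lambda^2$ and we used the Cauchy--Schwarz inequality. The operator $\Sigma_3(p)$ is a positive $2\times2$ matrix with trace $\Sigma_1(p)$. Hence
\begin{equation}
\tr\Sigma_j^2\leq\frac{d\,\lambda^4N_c^2}{u^3}\,,\qquad \|T_D\|^2=\frac{d\,\lambda^2N_cI}{\pi u}\,,\qquad I=\int_0^\infty\ud t\;tK_0(t)^3=0.58597\ldots
\end{equation}
The norm was evaluated in coordinate space, and the value of $I$ is given in ref.~\cite{BBBG}. By (i) and (iii),
\begin{equation}
\Omega[\lambda T]\geq\Omega[T_D]\geq d\Big(\frac{\lambda^2N_cI}{2\pi u}-\frac{\lambda^4N_c^2}{u^3}\Big)
\end{equation}
to leading order in $\lambda$. Maximizing over $u$ gives $\cC\geq2(I/6\pi)^{3/2}d\sqrt{N_c}$.

For the upper bound, use (iv) with $D_1=D_2=D$ and $D_3=\min(1,p^2/\Lambda^2)\leq2D$. The traces are $\tr(D-1-\ln D)=d\Lambda^2/4\pi$ and $-\tr\ln D_3=2d\Lambda^2/4\pi$. Thus, again to leading order,
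\begin{equation}
\Omega[\lambda T]\leq d\Big(\frac{u}{8\pi^2}+\frac{\lambda^2N_cI}{\pi u}\Big)\,.
\end{equation}
Minimizing over $u$ gives $\cC\leq(I/2\pi^3)^{1/2}d\sqrt{N_c}$. These two bounds are eq.~\ref{eq:Cbounds}.

\subsection{Results for the low multiplicity tail}

Setting $z=0$ in eq.~\ref{eq:main}, we find that as $\as\to0$,
\begin{equation}
-\ln P_0\sim\Omega_0\equiv\cC\sqrt{\frac{\Delta y}{2\pi^2\as}}\int\ud^2x\;\sigma_1\sigma_2\,.
\label{eq:P0}
\end{equation}
Here $\sim$ means that the ratio tends to one. Both the variance definition of $k$ and eq.~\ref{eq:NB} give a $k$ that is independent of $\as$ at fixed profiles. The NBD therefore predicts $-\ln P_0\sim k\ln(\Delta y/\as)$, and no choice of $\zeta$ reproduces eq.~\ref{eq:P0}.

The geometry is also different. The opacity $\Omega_0$ contains $\int\sqrt{T_1T_2}$, whereas the eikonal model contains $\int T_1T_2$, and the prescription for $k$ in ref.~\cite{TV} contains the smaller of the two saturation scales.\footnote{The geometric mean is familiar as an ansatz for the deposited entropy~\cite{Trento}, which is a different quantity.} For the Gaussian proton of the IP-Sat model~\cite{KT}, $\sigma^2=\sigma_0^2e^{-x^2/2B_G}$, we have
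\begin{equation}
\int\ud^2x\;\sigma_1\sigma_2=2\pi B_G\,\sigma_0^2\,e^{-b^2/8B_G}\,.
\end{equation}
The eikonal overlap falls as $e^{-b^2/4B_G}$.

Eq.~\ref{eq:main} determines the rest of the tail as well. For any choice of $n$ such that $n/\nb\to0$ as $\as\to0$,
\begin{equation}
-\ln\sum_{n'\leq n}P_{n'}\;\sim\;\sqrt{n^2+\Omega_0^2}-n+n\ln\frac{2n}{n+\sqrt{n^2+\Omega_0^2}}\,.
\label{eq:tail}
\end{equation}
To derive this we use de Bruijn's Tauberian theorem~\cite{BGT}. It states that for a non-negative random variable $V$, $-\ln\av{e^{-tV}}\sim a\sqrt t$ as $t\to\infty$ if and only if $-\ln{\rm Prob}(V\leq v)\sim a^2/4v$ as $v\to0$. The distribution of $N/\nb$ does not depend on $\as$, so eq.~\ref{eq:main} gives
\begin{equation}
-\ln{\rm Prob}(N\leq\nu)\sim\frac{\Omega_0^2}{4\nu}\qquad(\nu/\nb\to0)\,.
\label{eq:Ntail}
\end{equation}
For Poisson emission, $\sum_{n'\leq n}P_{n'}={\rm Prob}(N<\Gamma)$, where $\Gamma$ is an independent gamma variable of shape $n+1$. If $n/\Omega_0$ has a finite limit, Laplace's method gives the exponent
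\begin{equation}
\min_{\nu>0}\Big[\frac{\Omega_0^2}{4\nu}+\nu-n+n\ln\frac n\nu\Big]\,.
\end{equation}
The minimum is at $2\nu=n+\sqrt{n^2+\Omega_0^2}$, which yields eq.~\ref{eq:tail}. If $n/\Omega_0\to\infty$, a fixed relative deviation of $\Gamma$ from $n$ has probability $e^{-cn}$ with $c>0$, which is negligible beside $e^{-\Omega_0^2/4n}$. The exponent is then $\Omega_0^2/4n$, again in agreement with eq.~\ref{eq:tail}. Every sequence has a subsequence of one of these two types, which completes the derivation.

The ratio $\Omega_0^2/\nb$ is independent of $\as$ and $\Delta y$. For $\Omega_0\ll n\ll\nb$, the cumulative distribution therefore has the scaling form $\exp(-{\rm const}\,\nb/n)$. The NBD, and likewise the gamma distribution, gives a power of $n/\nb$ instead.

\subsection{A saturated target}
\label{sec:sat}

We finally show that the power of $\lambda$ is not an artifact of the expansion in the target field. In the dilute-dense case, for large $\lambda$,
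\begin{equation}
c\,\lambda\int\ud^2x\;\sigma_1\sigma_2\;\leq\;-\ln F(z)\;\leq\;C\lambda(\ln\lambda)^C\,.
\label{eq:sat}
\end{equation}
The constant $c>0$ depends only on $N_c$. For fixed $U$ we write $G^{1/2}(J,K)=M\xi_1$. Then $F$ is the target average of $\det(1+\lambda^2M^TM)^{-1/2}$, as in ref.~\cite{KS}.

Jensen's inequality and concavity give $-2\ln F\leq\ln\det(1+\lambda^2\av{M^TM})$. Differentiating eq.~\ref{eq:dipole} shows that $\av{\partial_iU^T(x)\partial_jU(x')}$ is bounded apart from a logarithmic singularity at $x=x'$, as is $G(x-x')$. The estimate in eq.~\ref{eq:norm} therefore applies to the projectile kernel $k_1$. Sources outside the square of side $L$ are negligible as before. Inside it we use the same $\Pi$ and Taylor approximation $k_1'$, for which $\int\ud^2x\,|k_1-k_1'|\leq C\delta$. Eq.~\ref{eq:Fischer} gives $-\ln F\lesssim\delta^{-2}+\lambda^2\delta^2$. Taking $\delta=\lambda^{-1/2}$ proves the upper bound.

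For the lower bound, we isolate many modes that fluctuate independently when everything else is held fixed. In the rest of this section, $\asymp$ means equality up to positive factors that depend only on $N_c$. Take a compact set on which $\sigma_1\sigma_2>0$ and which carries half of $\int\sigma_1\sigma_2$. For large $\lambda$, we can place in it disjoint discs $Q$ of radii $\ell\asymp(\lambda\sigma_1\sigma_2)^{-1/2}$. Their number is $\asymp\lambda\int\sigma_1\sigma_2$, and the profiles are nearly constant on each.

Fix smooth functions $\phi$ and $\psi\neq0$, compactly supported in the unit disc, with $\phi$ equal to the first coordinate near the support of $\psi$. Let $\phi_Q$ and $\psi_Q$ be their copies in $Q$, normalized so that the source modes $G^{-1}\phi_Q/\sigma_1$ and $G^{-1}\psi_Q/\sigma_2$ have unit $L^2$ norm. Their amplitudes are then $\asymp\sigma_1\ell$ and $\asymp\sigma_2\ell$. Source modes in different discs are orthogonal, and each produces a potential that vanishes outside its disc.

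Fix a unit color vector $e$. With $\Phi_1=\phi_Qe$ in eq.~\ref{eq:JKU}, define
\begin{equation}
y_Q(U)=\sup_\chi\int\ud^2x\,(\chi_1^aJ^a+\chi_2^aK^a)\,,
\end{equation}
where $\chi$ is supported in $Q$ and $\int(|\nabla\chi|^2+m^2|\chi|^2)\leq1$. This is a seminorm of the restriction of $U$ to $Q$. Test functions in different discs are orthogonal. Compressing $M$ to these modes gives a diagonal matrix, so
\begin{equation}
F\leq\av{\prod_Q(1+\lambda^2y_Q^2)^{-1/2}}\,.
\label{eq:product}
\end{equation}

Next decompose the target field as $\mathrm d\Phi_2=\sum_Q\psi_Q\,\mathrm dB_Q+\mathrm d\Phi_{\rm rest}$. The $B_Q(s)$ are independent standard Brownian color vectors, independent of $\Phi_{\rm rest}$. The Wilson line at $x$ involves only the potential at $x$. For fixed $\Phi_{\rm rest}$, the factors in eq.~\ref{eq:product} are therefore independent. Let $V$ be the Wilson line of $\Phi_{\rm rest}$, and write $U=\hat UV$ in $Q$. Then
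\begin{equation}
\mathrm d\hat U=\hat U\circ\psi_Q\ad(V\mathrm dB_Q)\,.
\end{equation}
Since $V$ is orthogonal and held fixed, $\int V\mathrm dB_Q$ is again a standard Brownian motion. So $\hat U(x)$ is distributed as Brownian motion on the group at time $\psi_Q(x)^2$, whatever $V$ may be.

Let $U$ and $U'$ be built from two independent copies of $B_Q$, and put $v=(U-U')e$. This function is supported on the support of $\psi_Q$. Its conditional moments satisfy
\begin{equation}
\av{|v(x)|^2}=2\big(1-e^{-N_c\psi_Q^2}\big)\,,\qquad\av{|v(x)|^4}\leq C\psi_Q^4\,.
\end{equation}
Thus $\|v\|^2=\int|v|^2$ has mean $\asymp\sigma_2^2\ell^4$. By Minkowski's inequality, its second moment is at most a constant times the square of its mean. By the Paley--Zygmund inequality, $\|v\|^2$ exceeds half its mean with probability at least $p_*>0$, where $p_*$ depends only on $N_c$.

On the support of $v$, $\nabla\phi_Q$ is a constant vector of length $\asymp\sigma_1$. For the difference $U-U'$, the pair $(J,K)$ is this length times $(\partial_1v,-\partial_2v)$. Choose the test function $(\chi_1,-\chi_2)=\eta\,\nabla(-\nabla^2)^{-1}v$, where $\eta$ is a cutoff of fixed shape in $Q$ that equals one near the support of $v$. Its norm is at most $C\|v\|$. Integration by parts then gives
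\begin{equation}
y_Q(U)+y_Q(U')\geq y_Q(U-U')\geq c_1\sigma_1\|v\|\,.
\end{equation}
Since $\lambda\sigma_1\sigma_2\ell^2\asymp1$, we conclude that $\lambda y_Q(U)\geq c_2$ with conditional probability at least $p_*/2$. The positive constants $c_1$ and $c_2$ depend only on $N_c$. Each factor in eq.~\ref{eq:product} thus has a conditional mean bounded by a fixed number less than one. Counting the discs gives the lower bound in eq.~\ref{eq:sat}.

In particular, $P_0$ decreases faster than any power of $\as$ for a saturated target too. This excludes every NBD whose $k$ is independent of $\as$.

\section{Summary and Outlook}

We have studied the Glasma multiplicity distribution at fixed impact parameter with all Glasma graphs included. For any Gaussian sources, its fluctuations are bounded by those of a single commutator of two random color vectors. This fixes the inelastic probability within a factor $1.3$ from the mean multiplicity, without an eikonal model or a value of $\zeta$. In the MV model, $-\ln F(z)$ grows as $\sqrt{(1-z)/\as}$, with a coefficient proportional to the integral of $\sqrt{T_1T_2}$ and independent of $m$. The low multiplicity tail, given by eq.~\ref{eq:tail}, is far steeper than that of the NBD. The same power of $\as$ holds, up to logarithms, for a saturated target.

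These results have several limitations. We have bounded $\cC$ only within a factor of nine. We have not shown that it is unchanged by target saturation, and eq.~\ref{eq:Pinel} is proved only in the dilute-dilute case. Nothing is proved here for two dense sources. Corrections to Poisson emission at fixed sources~\cite{GV}, rapidity evolution and hadronization are outside our assumptions.

Eqs.~\ref{eq:P0} and \ref{eq:tail} are asymptotic statements at fixed $b$. They do not conflict with NBD fits near the peak of the distribution, and we have made no comparison with data. In minimum bias samples, low multiplicities come mainly from peripheral collisions, where eq.~\ref{eq:Pinel} is the relevant result. The dependence of $\ln P_0$ on $\sqrt{\Delta y}$ should instead be sought in events where a hard trigger selects small impact parameters. A numerical evaluation of $\cC$, and a test of eq.~\ref{eq:Ntail} in classical Yang--Mills simulations, would be natural next steps.

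\end{document}
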